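\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\Large\bf Optimal strong approximation of stationary Hawkes processes and application to infinite--server queues}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gao and Zhu proved a functional central limit theorem for stationary Hawkes processes with a large baseline intensity $\mu$ and a locally bounded, Riemann integrable exciting function $h$. We strengthen it to a coupling of Koml\'os--Major--Tusn\'ady type. We assume only that $\rho=\Vert h\Vert_{L^1}<1$. The Hawkes process and its Gaussian approximation can then be constructed so that, for every $T$, their uniform distance on $[0,T]$ is at most an absolute constant times $(1-\rho)^{-2}\log(e+(1-\rho)\mu T)$, up to an exponential tail. This bound is optimal jointly in $\mu$, $T$ and $\rho$ once $(1-\rho)\mu T$ is large. In particular, the exact rate in the functional central limit theorem is $\mu^{-1/2}\log\mu$ for every subcritical exciting function. We also obtain logarithmic couplings for infinite--server queues with Hawkes traffic and general service times, and for all subcritical multivariate linear Hawkes processes.
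\end{abstract}

\section{Introduction}

Let $\mu>0$ and $h:[0,\infty)\to[0,\infty)$. The linear Hawkes process \cite{Hawkes} with \textit{baseline intensity} $\mu$ and \textit{exciting function} $h$ is the point process $N^\mu$ with intensity
\[
\lambda(t)=\mu+\int_{-\infty}^{t-}h(t-s)\,N^\mu(ds).
\]
If $\rho:=\Vert h\Vert_{L^1}<1$, it has a stationary version with mean rate $\bar\lambda=\mu/(1-\rho)$. Write $N^\mu(t)=N^\mu(0,t]$. Gao and Zhu \cite[Theorem 2]{GZ} showed that, for locally bounded and Riemann integrable $h$,
\begin{equation}\label{eq:GZ}
\frac{N^\mu(t)-\bar\lambda t}{\sqrt\mu}\Rightarrow G(t)\qquad\text{as }\mu\to\infty,
\end{equation}
where $G$ is the centered continuous Gaussian process with the covariance of $N^1$. They used this to approximate infinite--server queues with heavy Hawkes traffic.

The limit \eqref{eq:GZ} does not say how accurate the approximation is. Nor does it cover horizons that grow with $\mu$, or values of $\rho$ close to one. This paper settles these questions with one inequality. We construct $N^\mu$ and $G$ on a common probability space so that
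\[
\sup_{t\le T}\big|N^\mu(t)-\bar\lambda t-\sqrt\mu\,G(t)\big|
\le\frac{C}{(1-\rho)^2}\Big(\log\big(e+(1-\rho)\mu T\big)+x\Big)
\]
with probability at least $1-e^{-x}$, for all $T$ and $x$ (Theorem~\ref{thm:main}). The constant $C$ is absolute, and no boundedness, regularity or moment condition is placed on $h$. Matching lower bounds are given in Theorem~\ref{thm:lower}. We then prove logarithmic bounds for the infinite--server queue (Theorem~\ref{thm:queue}) and for multivariate Hawkes processes (Theorem~\ref{thm:multi}).

\bigskip
\textbf{Related Literature.}
Our work draws on two areas.

\textit{Asymptotics of Hawkes processes.}
The large intensity regime of \cite{GZ} was extended to nonstationary marked processes in \cite{LiPang,Sen}, at the level of weak convergence. For large time, functional limit theorems were proved in \cite{Bacry} and, under minimal conditions, in \cite{HorstXu}. Besan\c{c}on, Coutin, Decreusefond and Moyal \cite{BCDM} obtained the functional Wasserstein rate $T^{-1/6}\log T$ for interpolated linear Hawkes processes. Massat \cite{Massat} obtained $T^{-1/10}\log T$ without interpolation, for compensated processes in a nonlinear marked class that we do not treat. For the linear counting process we obtain the exact rate $T^{-1/2}\log T$. When $(1-\rho)\mu T$ stays bounded, non-Gaussian limits appear \cite{JR}; these are quantified in \cite{CMR}.

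\textit{Strong approximation.}
For $h\equiv0$, Theorem~\ref{thm:main} is the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} for the Poisson process, which we use as an input. Kurtz \cite{Kurtz} transferred it to density dependent Markov chains. Chevallier, Melnykova and Tubikanec \cite{CMT} used his method to couple mean--field Hawkes processes with Erlang kernels to diffusions. Logarithmic rates are also known for regenerative processes with exponential moments \cite{BS}. A general integrable $h$ provides neither a finite dimensional Markov structure nor regeneration times with exponential moments.

We instead integrate a velocity field along an interpolation of laws. This way of bounding transport distances goes back to Otto and Villani \cite{OV}, and was developed for normal approximation in \cite{LNP,Bonis}. The logarithmic bound comes from our choice of the field, which is organized by frequency in the manner of a paraproduct \cite{Bony}. The lower bound uses increments over short intervals, as in the Erd\H{o}s--R\'enyi law \cite{ER}.

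\bigskip
\textbf{Organization of this paper.}
Section~\ref{sec:hawkes} recalls the cluster structure of Hawkes processes. Section~\ref{sec:uni} states the univariate results, Section~\ref{sec:queue} treats the queue, and Section~\ref{sec:multi} treats the multivariate case. All proofs are in the Appendix.

\section{Stationary Hawkes processes}\label{sec:hawkes}

\subsection{Definition and standing assumption}

A $k$-variate Hawkes process $\mathbb N^\mu=(N^{\mu,1},\dots,N^{\mu,k})$ has intensities
\[
\lambda^i(t)=\mu p_i+\sum_{j=1}^k\int_{-\infty}^{t-}h_{ij}(t-s)\,N^{\mu,j}(ds),\qquad p_i\ge0 .
\]
The univariate case is $k=1$, $p_1=1$.

\begin{assumption}\label{ass}
The functions $h_{ij}$ are nonnegative and Lebesgue integrable, and the matrix $\mathbb H=(\Vert h_{ij}\Vert_{L^1})$ has spectral radius less than one.
\end{assumption}

We always take the stationary version constructed below. Its vector of mean rates is $\bar\lambda=\mu a$, where $a=(\mathbb I-\mathbb H)^{-1}p$. We regard it as a random measure on $\cS=\R\times\{1,\dots,k\}$. Norms $\Vert\cdot\Vert_r$ refer to Lebesgue measure on $\cS$. Convolutions act on the time variable, as does the Fourier transform $\hat f(\omega)=\int e^{i\omega t}f(t)\,dt$. We write $v(f)=\int f\,dv$.

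\subsection{Immigration--birth representation}

Immigrants of type $i$ arrive on $\R$ as a Poisson process of rate $\mu p_i$. An individual of type $j$ born at time $z$ has children of type $i$ at the points of a Poisson process of intensity $h_{ij}(\cdot-z)$. All these Poisson processes are independent, and $\mathbb N^\mu$ counts all individuals \cite{HO}. An immigrant and its descendants form a \textit{cluster}, which we identify with its finite counting measure $v$ on $\cS$. The clusters form a Poisson process, and we call its intensity $\nu$ the \textit{cluster measure}.

Let $u=v-h*v$. Then $u(f)$ is the value of $f$ at the immigrant plus, for each individual, the centered sum of $f$ over its children. These terms are orthogonal, so
\begin{equation}\label{eq:white}
\int u(f)^2\,d\nu=\sum_i(\mu p+\mathbb H\bar\lambda)_i\Vert f(\cdot,i)\Vert_2^2=\sum_i\bar\lambda_i\Vert f(\cdot,i)\Vert_2^2 .
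\end{equation}
Let $R=\delta_0+h+h*h+\cdots$ be the resolvent measure, so that $v=R*u$. Let $R^*$ be the adjoint of convolution with $R$. For $k=1$ we have $R(\R)=1/(1-\rho)$, and \eqref{eq:white} gives the spectral formula of \cite{Hawkes}:
\begin{equation}\label{eq:spec}
\Var N^\mu(f)=\int v(f)^2d\nu=\bar\lambda\Vert R^*f\Vert_2^2
=\frac1{2\pi}\int|\hat f(\omega)|^2\frac{\bar\lambda}{|1-\hat h(\omega)|^2}\,d\omega .
\end{equation}
For general $k$, the operator $R^*$ and its inverse are bounded on $L^2(\cS)$ in terms of $\mathbb H$. So, if all $a_i>0$, there are $c,C>0$ depending only on $p$ and $\mathbb H$ such that
\begin{equation}\label{eq:twosided}
c\mu\Vert f\Vert_2^2\le\Var\mathbb N^\mu(f)\le C\mu\Vert f\Vert_2^2 .
\end{equation}

\section{Strong approximation for univariate stationary Hawkes processes}\label{sec:uni}

Let $G$ be as in \eqref{eq:GZ}, and put $\ell(y)=\log(e+y)$. Given a coupling of $N^\mu$ and $G$, define
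\[
\Delta_T=\sup_{0\le t\le T}\big|N^\mu(t)-\bar\lambda t-\sqrt\mu\,G(t)\big| .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Under Assumption~\ref{ass}, for every $\mu>0$ there is a coupling of $N^\mu$ and $G$ such that, for all $T>0$ and $x\ge0$,
\[
\PP\left(\Delta_T>\frac{C}{(1-\rho)^2}\Big(\ell\big((1-\rho)\mu T\big)+x\Big)\right)\le e^{-x}.
\]
\end{theorem}

The proof is in Appendices~\ref{app:noise}--\ref{app:main}. Here is the idea. We gradually turn the Poisson sum of clusters into a Gaussian process with the same covariance. If some independent Gaussian noise is already present, the addition of a cluster can be imitated by a shift of that noise. A cluster is too rough to be an admissible shift, so we add it one frequency band at a time. Each dyadic band contributes an error of constant order, and only logarithmically many bands matter. The childless immigrants form an independent Poisson process, so the classical theorem supplies the first noise. Each batch of converted clusters then serves as noise for larger ones.

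Put $n=(1-\rho)\mu T$. Relative to the long-run scale $\sqrt{\mu T/(1-\rho)^3}$, the error in Theorem~\ref{thm:main} is $O(\ell(n)/\sqrt n)$. It therefore vanishes whenever $n\to\infty$, however $\mu$, $T$ and $h$ vary. The next result shows that the bound cannot be improved.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,n_0>0$ such that the following hold, uniformly over all couplings of $N^\mu$ and $G$.
\begin{itemize}
\item[(a)] For every fixed $h$, $\PP(\Delta_T\ge c\log(\mu T))\to1$ as $\mu T\to\infty$.
\item[(b)] For every fixed $h$ and $\mu$, $\PP(\Delta_T\ge c(1-\rho)^{-2}\log n)\to1$ as $T\to\infty$.
\item[(c)] For every $(\mu,T,\rho)$ with $n\ge n_0$, there is an exponential $h$ with $\Vert h\Vert_{L^1}=\rho$ for which $\PP(\Delta_T\ge c(1-\rho)^{-2}\log n)\ge1/2$.
\end{itemize}
\end{theorem}

Thus the logarithm is needed for every $h$. The factor $(1-\rho)^{-2}$ is needed for every $h$ over long horizons, and for some $h$ whenever $n\ge n_0$. We do not claim that this factor is sharp for each fixed $h$ and $T$.

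For $1\le r<\infty$, let $\mathcal W_r$ be the infimum, over couplings of two processes on a compact interval, of the $L^r$ norm of their uniform distance.

\begin{corollary}\label{cor}
Suppose Assumption~\ref{ass} holds.
\begin{itemize}
\item[(a)] The convergence \eqref{eq:GZ} holds in $(D([0,\infty),\R),J_1)$. On each interval $[0,T]$, the distance $\mathcal W_r$ between its two sides is of exact order $\mu^{-1/2}\log\mu$ as $\mu\to\infty$.
\item[(b)] Fix $\mu$, and let $\sigma^2=\mu/(1-\rho)^3$. Suppose that $H(t)=\int_t^\infty h$ is square integrable on $[0,\infty)$, as is the case when $\int\sqrt t\,h(t)\,dt<\infty$. Then $N^\mu$ can be coupled with a standard Brownian motion $B$ so that
\[
N^\mu(t)=\bar\lambda t+\sigma B(t)+O(\log t)\qquad\text{a.s. as }t\to\infty .
\]
The distance $\mathcal W_r$ between $T^{-1/2}(N^\mu(Tt)-\bar\lambda Tt)$ and $\sigma B(t)$, $0\le t\le1$, is of exact order $T^{-1/2}\log T$.
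\end{itemize}
\end{corollary}

Theorem~\ref{thm:lower} and Corollary~\ref{cor} are proved in Appendix~\ref{app:lower}. If $\int th(t)\,dt<\infty$, the almost sure bound and the $\mathcal W_1$ rate in (b) also hold for the process started from an empty history. Indeed, the immigrants arriving before time $0$ have on average only $\mu(1-\rho)^{-2}\int th(t)\,dt$ descendants after time $0$.

\section{Infinite--server queues with Hawkes traffic}\label{sec:queue}

Customers arrive at the points $0<\tau_1<\tau_2<\cdots$ of $N^\mu$. Their service times $\eta_j$ are i.i.d.\ and independent of $N^\mu$, with distribution function $F$ and $F(0)=0$. We start the system empty, so that the queue length is
\[
Q^\mu(t)=\sum_{j=1}^{N^\mu(t)}1_{\tau_j+\eta_j>t}.
\]
Let $G_Q$ be the centered continuous Gaussian process with the covariance of $Q^1$. It is the limit found in \cite[Propositions 6 and 8]{GZ} for an initially empty system.

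\begin{theorem}\label{thm:queue}
Suppose Assumption~\ref{ass} holds, and fix $T>0$. There is $C=C(T,F,\rho)$ such that, for every $\mu>0$, some coupling satisfies
\[
\PP\left(\sup_{t\le T}\Big|Q^\mu(t)-\bar\lambda\int_0^t(1-F(s))\,ds-\sqrt\mu\,G_Q(t)\Big|>C(\ell(\mu)+x)\right)\le e^{-x},\qquad x\ge0 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:queue}. The distribution $F$ may be discrete or singular, and it need not have a finite mean. Unlike Theorem~\ref{thm:main}, this result is not uniform in $T$.

\section{Strong approximation for multivariate stationary Hawkes processes}\label{sec:multi}

Let $\mathbb G$ be the centered continuous Gaussian process with the covariance of $\mathbb N^1$. The following result sharpens \cite[Theorem 12]{GZ}. Some of the $p_i$ may vanish.

\begin{theorem}\label{thm:multi}
Under Assumption~\ref{ass}, there is $C=C(p,\mathbb H)$ such that, for every $\mu>0$, some coupling satisfies
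\[
\PP\left(\sup_{t\le T}\big|\mathbb N^\mu(t)-\mu at-\sqrt\mu\,\mathbb G(t)\big|>C(\ell(\mu T)+x)\right)\le e^{-x},\qquad T>0,\ x\ge0 .
\]
If $p\ne0$, then under any coupling the supremum exceeds $c(p,\mathbb H)\log(\mu T)$ with probability tending to one as $\mu T\to\infty$, where $c(p,\mathbb H)>0$.
\end{theorem}

The proof is in Appendix~\ref{app:multi}. The constants do not depend on the shapes of the $h_{ij}$. We do not track their dependence on $\mathbb H$.

\appendix

\section{Proofs of results in Section~\ref{sec:uni}}

For c\`adl\`ag processes $Y$ and $Y'$, write $Y\approx_{\alpha,\theta}Y'$ if their laws have a coupling with
\begin{equation}\label{eq:approx}
\PP\Big(\sup_{t\le T}|Y(t)-Y'(t)|>\alpha(\ell(\theta T)+x)\Big)\le e^{-x},\qquad T>0,\ x\ge0 .
\end{equation}
Since $\ell\ge1$, a bound $Ce^{-cx}$ on the right is as good, after multiplying $\alpha$ by a constant. The relation persists when an independent process is added to both sides. Successive couplings can be placed on one probability space by the gluing lemma for Polish spaces. Summands are independent unless the context says otherwise.

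Besides standard Gaussian inequalities, we use three known results.
\begin{itemize}
\item[(T1)] (\cite{KMT}; see \cite[Section 7.5]{EK}.) If $P$ is a unit rate Poisson process and $B$ is a standard Brownian motion, then $P(t)-t\approx_{C,1}B(t)$ for an absolute constant $C$.
\item[(T2)] (Superposition principle, \cite[Theorem 3.4]{AC}.) Let $(\pi_s)_{0\le s\le1}$ be a weakly continuous family of probability measures on $\R^d$. Suppose that $\partial_s\pi_s+\operatorname{div}(b_s\pi_s)=0$ in the sense of distributions, where $b$ is Borel and $\int_0^1\int|b_s|\,d\pi_s\,ds<\infty$. Then there is a process $\gamma$ with $\gamma_s\sim\pi_s$ and $\gamma_s=\gamma_0+\int_0^sb_r(\gamma_r)\,dr$.
\item[(T3)] (\cite[Theorem 3.1]{Pinelis}.) Let $M_j=d_1+\dots+d_j$ be a martingale in a separable Hilbert space, with $M_0=0$, and let $\theta>0$. If $\E[e^{\theta\Vert d_j\Vert}-1-\theta\Vert d_j\Vert\mid\mathcal F_{j-1}]\le\eta$ for all $j$, then $\PP(\max_{j\le J}\Vert M_j\Vert\ge z)\le2e^{-\theta z+J\eta}$.
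\end{itemize}

\subsection{Gaussian approximation in the presence of noise}\label{app:noise}

In this subsection, $\nu$ is any $\sigma$-finite measure on the finite signed measures $v$ on $\cS$. Write $|v|$ for the total variation measure and $m=|v|(\cS)$. Let $\Pi$ be a Poisson process with intensity $\nu$, and put
\[
X_\nu(f)=\int v(f)\,(\Pi-\nu)(dv).
\]
Let $G_\nu$ be the centered Gaussian field with the same covariance, namely $\int v(f)v(f')\,d\nu$. Let $W$ be a standard white noise on $\cS$. Each such field $Y$ defines an $\R^k$-valued process by $Y_i(t)=Y(1_{(0,t]\times\{i\}})$.

\begin{proposition}\label{prop:noise}
Let $\beta\ge1$ and $\lambda,A>0$. Let $h_0\ge0$ be a scalar kernel with $\Vert h_0\Vert_1\le1-1/\beta$ and resolvent $R$, and put $u=v-h_0*v$. Suppose that
\begin{equation}\label{eq:hyp}
\int|v|(\psi)\Big(e^{m/\beta^2}+e^{\Vert u(g)\Vert/\beta}\Big)\,d\nu\le A\lambda\Vert\psi\Vert_1
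\end{equation}
for every measurable $\psi\ge0$ and every measurable map $g$ from $\cS$ into the unit ball of a separable Hilbert space. Let $Z(f)=\sqrt\lambda\,W(R^*f)$. Then
\[
X_\nu+Z\ \approx_{C\beta^2,\ \lambda/\beta^2}\ G_\nu+Z,\qquad C=C(A,k).
\]
\end{proposition}

\begin{proof}
Replace $v,u,R,Z$ by $v/\beta^2,u/\beta,R/\beta,Z/\beta^2$, and multiply all times by $\lambda/\beta^2$. We may then assume that \eqref{eq:hyp} holds with $\beta=\lambda=1$ and that $Z(f)=W(R^*f)$. Of the relation between $u$ and $v$, we use only that $v=R*u$ with $R\ge0$ and $R(\R)\le1$. Put $Y=X_\nu+Z$ and $Y'=G_\nu+Z$. Constants depend only on $A$ and $k$.

\medskip
\textit{Step 1: reduction to smooth test functions.}
Fix an even real Schwartz function $\varphi$ such that $0\le\hat\varphi\le1$, $\hat\varphi=1$ on $[-1,1]$, and $\hat\varphi=0$ outside $[-2,2]$. Then $\Vert\varphi\Vert_2\le1$. Put $\varphi_r=r^{-1}\varphi(\cdot/r)$. Let $\mathcal D$ be the countable family of functions
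\[
f_{t,q,i}=\varphi_q*1_{(0,t]\times\{i\}},\qquad t,q\in\{1,2,\dots\},\quad1\le i\le k .
\]
We shall couple $(Y(f))_{f\in\mathcal D}$ and $(Y'(f))_{f\in\mathcal D}$ so that, for all $f=f_{t,q,i}$ and $y\ge0$,
\begin{equation}\label{eq:goal}
\PP\big(|Y(f)-Y'(f)|>C(\ell(t)+y)\big)\le e^{-y}+Ce^{-q/256}.
\end{equation}
We first check that this suffices. Extend the coupling to the paths of $Y$ and $Y'$ by gluing.

If $\Vert f\Vert_\infty\le1$, then $v(f)^2\le m|v|(|f|)$. So \eqref{eq:hyp} and the exponential formula for Poisson integrals give $\E e^{\pm Y(f)/2}\le e^{C\Vert f\Vert_1}$, and the same bound holds for $Y'$. The function $1_{(0,t]\times\{i\}}-f_{t,q,i}$ is bounded by $C$ and has $L^1$ norm at most $Cq$. Hence
\[
\PP\big(|Y_i(t)-Y(f_{t,q,i})|>C(q+y)\big)\le2e^{-y},
\]
and likewise for $Y'$.

Next, the oscillation of $Y_i$ or $Y_i'$ on $[t,t+1]$ exceeds $C(1+y)$ with probability at most $e^{-y}$. For $X_\nu$, the oscillation is at most $A+\int|v|(I)\,d\Pi$ with $I=(t,t+1]\times\{i\}$, and $\E\exp\int|v|(I)\,d\Pi\le e^A$. For $G_\nu$ and $Z$, increments have variance at most $C$ times their length, so Dudley's bound and Gaussian concentration apply.

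Now take $y=\ell(T)+x$ and $q=\lceil256y\rceil$. A union bound over $i$ and the integers $0\le t\le T$ gives $\PP(\sup_{[0,T]}|Y-Y'|>Cy)\le Ce^{-x}$, as required.

\medskip
\textit{Step 2: the velocity.}
For $r>0$ and each $v$, define
\[
\xi_r=W(\varphi_r*u),\qquad\sigma_r=\Vert\varphi_r*u\Vert_2,\qquad\tau_r=\sqrt r\,\sigma_r,\qquad
\Gamma_r=e^{\xi_r-\sigma_r^2/2}-1-\xi_r ,
\]
choosing a jointly measurable version of $\xi_r$. We have $\tau_r=\Vert u(g)\Vert$, where $g(z,i)\in L^2(\cS)$ is the function $\sqrt r\,\varphi_r(\cdot-z)$ placed in coordinate $i$. Since $\Vert g\Vert\le1$,
\begin{equation}\label{eq:tau}
\int|v|(\psi)\,e^{\tau_r}\,d\nu\le A\Vert\psi\Vert_1 .
\end{equation}
For $f=f_{t,q,i}$, put $\psi_r=|\partial_r\varphi_r*f|$ and
\[
V(f)=\int_0^\infty\!\!\int v(\partial_r\varphi_r*f)\,\Gamma_r\,d\nu\,dr .
\]
This is a function of $W$ alone. The estimates below show that the integral converges absolutely in $L^1(\PP)$.

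The Fourier transform of $\partial_r\varphi_r$ vanishes for $|\omega|\le1/r$, and that of $f$ vanishes for $|\omega|\ge2/q$. Also $\partial_r\varphi_r=-(\chi_r)'$, where $\chi(z)=z\varphi(z)$ and $\chi_r=r^{-1}\chi(\cdot/r)$. So $\partial_r\varphi_r*1_{(0,t]}=\chi_r(\cdot-t)-\chi_r$. These two facts give
\begin{equation}\label{eq:psi}
\psi_r=0\quad\text{for }r\le q/2,\qquad\qquad\Vert\psi_r\Vert_1\le C\min(1,t/r).
\end{equation}
Write $V(f)=V'+V''$, where $V'$ is the integral over $\{|\xi_r|\le\tau_r/4\}$. We claim that
\begin{equation}\label{eq:V}
\E e^{c|V'|}\le e^{C\ell(t)},\qquad\qquad\E|V''|\le Ce^{-q/256}.
\end{equation}

For the second bound, it suffices by \eqref{eq:tau} and \eqref{eq:psi} to prove that
\begin{equation}\label{eq:bad}
\E\big[|\Gamma_r|;\,|\xi_r|>\tau_r/4\big]\le Ce^{\tau_r-r/128},\qquad r\ge1/2 .
\end{equation}
If $\tau_r\ge r/8$, then $\E|\Gamma_r|\le2+\sigma_r\le Ce^{\tau_r/2}\le Ce^{\tau_r-r/16}$. If $0<\tau_r<r/8$, then $\sigma_r<\sqrt r/8$, and the event is $\{|\zeta|>\sqrt r/4\}$ for the standard normal variable $\zeta=\xi_r/\sigma_r$. The exponential term of $\Gamma_r$ contributes $\PP(|\zeta+\sigma_r|>\sqrt r/4)\le2e^{-r/128}$. By the Cauchy--Schwarz inequality, the other two terms contribute at most $\sqrt2(1+\sigma_r)e^{-r/64}$. If $\tau_r=0$, then $\Gamma_r=0$. This proves \eqref{eq:bad}.

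For the first bound, note that $|\Gamma_r|\le(\xi_r^2+\sigma_r^2)e^{|\xi_r|}$. Therefore
\[
|V'|\le\mathcal Q+\E\mathcal Q,\qquad\text{where}\quad
\mathcal Q=\int_0^\infty\!\!\int|v|(\psi_r)\,e^{\tau_r/4}\,\xi_r^2\,d\nu\,dr .
\]
This is a nonnegative quadratic form in $W$. Since $\E\xi_r^2=\tau_r^2/r$, \eqref{eq:tau} and \eqref{eq:psi} bound its trace by
\[
\E\mathcal Q\le C\int_{1/2}^\infty\min(1,t/r)\frac{dr}r\le C\ell(t).
\]
To bound its operator norm, take $w\in L^2(\cS)$. Apply \eqref{eq:hyp} to the scalar function $g=(\varphi_r*w)/\Vert\varphi_r*w\Vert_\infty$, and use $e^{\tau/4}z^2\le C(e^\tau+e^{|z|})$. With \eqref{eq:tau} and \eqref{eq:psi}, this gives
\begin{align*}
\int_0^\infty\!\!\int|v|(\psi_r)\,e^{\tau_r/4}\,u(\varphi_r*w)^2\,d\nu\,dr
&\le C\int_0^\infty\Vert\varphi_r*w\Vert_\infty^2\,dr\\
&\le C\int_0^\infty\Big(\int_{|\omega|\le2/r}|\hat w(\omega)|\,d\omega\Big)^2dr\le C\Vert w\Vert_2^2 .
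\end{align*}
The last step is Hardy's inequality in the variable $2/r$. Thus $\mathcal Q$ is a weighted sum of independent $\chi^2_1$ variables. Each weight is at most $C$, and the weights sum to at most $C\ell(t)$. Hence $\E e^{c\mathcal Q}\le e^{C\ell(t)}$, and \eqref{eq:V} follows.

\medskip
\textit{Step 3: transport.}
Fix $f_1,\dots,f_d\in\mathcal D$, and let $V=(V(f_j))_{j\le d}$. For $0\le s\le1$, let $Y^s\in\R^d$ be the vector of values of
\[
X_{(1-s)\nu}+\sqrt s\,G_\nu+Z
\]
at $f_1,\dots,f_d$, where the first term is obtained by thinning $\Pi$. Put $w_r=(v(\varphi_r*f_j))_{j\le d}$. Then $w_{1/2}=(v(f_j))_{j\le d}$, and $w_r\to0$ as $r\to\infty$. For $\Phi\in C_c^\infty(\R^d)$, let
\[
\mathcal R_s(w)=\E\Big[\Phi(Y^s+w)-\Phi(Y^s)-w\cdot\nabla\Phi(Y^s)-\tfrac12w\cdot\nabla^2\Phi(Y^s)w\Big].
\]
The characteristic exponent of $Y^s$ is affine in $s$. Differentiating it and inverting the Fourier transform gives
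\[
\frac d{ds}\E\Phi(Y^s)=-\int\mathcal R_s(w_{1/2})\,d\nu
=\int\!\!\int_{1/2}^\infty\nabla\mathcal R_s(w_r)\cdot\partial_rw_r\,dr\,d\nu .
\]
Shifting $W$ by $\varphi_r*u$ shifts $Z(f)$ by $\langle\varphi_r*u,R^*f\rangle=v(\varphi_r*f)$, and hence shifts $Y^s$ by $w_r$. The Cameron--Martin formula and Gaussian integration by parts therefore give
\[
\nabla\mathcal R_s(w_r)=\E\big[\nabla\Phi(Y^s+w_r)-\nabla\Phi(Y^s)-\nabla^2\Phi(Y^s)w_r\big]=\E\big[\Gamma_r\nabla\Phi(Y^s)\big].
\]
By Fubini's theorem, which Step 2 justifies,
\[
\frac d{ds}\E\Phi(Y^s)=\E\big[V\cdot\nabla\Phi(Y^s)\big].
\]
Let $U$ be an independent uniform variable on $[0,1]$, and set $b_s(z)=\E[V\mid U=s,\,Y^U=z]$. The laws of $Y^s$ then satisfy the hypotheses of (T2). We obtain a coupling $(\gamma_0,\gamma_1)$ of $Y^0$ and $Y^1$ with $\gamma_1-\gamma_0=\int_0^1b_s(\gamma_s)\,ds$.

Split the coordinate of $b$ indexed by $f=f_{t,q,i}$ according to $V(f)=V'+V''$. The same coordinate of $\gamma_1-\gamma_0$ then splits as $D'+D''$. Since $\gamma_s$ has the law of $Y^s$, Jensen's inequality gives $\E e^{c|D'|}\le\E e^{c|V'|}$ and $\E|D''|\le\E|V''|$. By \eqref{eq:V} and Markov's inequality, \eqref{eq:goal} holds for $f_1,\dots,f_d$, with constants independent of this finite family.

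Finally, let the family increase to $\mathcal D$. The marginal laws are fixed, so a diagonal subsequence of the couplings converges weakly on every finite set of coordinates. The events in \eqref{eq:goal} are open, so the bounds pass to the limit.
\end{proof}

\subsection{An estimate for Hawkes clusters}

In the rest of Appendix A, $k=1$ and $\eps=1-\rho$. The cluster of a typical point has size of order $\eps^{-2}$. The next lemma shows that $u(g)$ is nevertheless only of order $\eps^{-1}$.

\begin{lemma}\label{lem:cluster}
There is an absolute constant $C_0\ge2$ such that the cluster measure of $N^\mu$ satisfies \eqref{eq:hyp} with $h_0=h$, $\lambda=\bar\lambda$, $\beta=C_0/\eps$ and $A=C_0$.
\end{lemma}

\begin{proof}
Let $\PP(L=l)=\eps\rho^l$ for $l\ge0$. Starting from $z_0=z$, take $L$ independent backward steps with density $h/\rho$, to obtain $z_1,\dots,z_L$. Let $v^z$ be the sum of independent clusters rooted at $z_0,\dots,z_L$. Apply Mecke's formula along the line of ancestors of a point in generation $l$, and sum over $l$. This gives, for measurable $\Psi\ge0$,
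\[
\int v(\psi)\Psi(v)\,d\nu=\bar\lambda\int\psi(z)\,\E\Psi(v^z)\,dz .
\]
So it suffices to bound the two exponential moments in \eqref{eq:hyp} for $v=v^z$, uniformly in $z$ and $g$.

Let $m_d$ be the number of individuals in the first $d$ generations of a single cluster, and let $e_d=\E e^{\eps^2m_d/4}$. Then $e_0=1$ and $e_{d+1}=\exp(\eps^2/4+\rho(e_d-1))$. Since
\[
\eps^2/4+\rho\eps/2=\eps/2-\eps^2/4\le\log(1+\eps/2),
\]
induction gives $e_d\le1+\eps/2$. So the size $m$ of $v^z$ satisfies
\[
\E e^{\eps^2m/4}\le\sum_{l\ge0}\eps\rho^l(1+\eps/2)^{l+1}=\frac{2+\eps}{1+\eps}\le2 .
\]

Next, condition on $z_0,\dots,z_L$ and reveal the children of the individuals in breadth-first order. Let $d_j$ be the sum of $g$ over the children of the $j$th individual, minus its conditional mean. Put $d_j=0$ for $j>m$. Then
\[
u(g)=\sum_{l=0}^Lg(z_l)+\sum_{j=1}^md_j .
\]
Conditionally on the past, $\Vert d_j\Vert$ is at most one plus a Poisson variable of mean $\rho$. So (T3) applies with $\eta=C_1\theta^2$ for all $\theta\le1$, where $C_1\ge1$ is absolute. Given $y>0$, use it at level $y/\eps$ with $J=\lfloor y/\eps^2\rfloor$ and $\theta=\eps/(2C_1)$. We get
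\[
\PP(\eps\Vert u(g)\Vert>2y+1)\le\PP(L>y/\eps)+\PP(m>y/\eps^2)+2e^{-y/(4C_1)}\le5e^{-y/(4C_1)} .
\]
The lemma follows for a large enough $C_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
Let $\nu$ be the cluster measure of $N^\mu$. Then $X_\nu(t)=N^\mu(t)-\bar\lambda t$, and $G_\nu$ has the law of $\sqrt\mu\,G$.

For $0<s\le1$, let $\nu^{(s)}$ be the cluster measure with baseline intensity $s\mu$ and exciting function $sh$. Replacing $h$ by $sh$ multiplies the likelihood of a family tree with $m$ members by $s^{m-1}e^{(1-s)\rho m}$. Therefore
\[
d\nu^{(s)}=\big(se^{(1-s)\rho}\big)^m\,d\nu .
\]
Since $se^{(1-s)\rho}$ increases on $(0,1]$, the measures $\nu^{(s)}$ increase with $s$.

Let $J\ge1$ be the least positive integer with $2^{-J}\le\eps$. Put $s_j=1-2^{-j}$ for $1\le j\le J$, and $s_{J+1}=1$. Let $\nu_j=\nu^{(s_j)}$ and $\eps_j=1-s_j\rho$. Then $2^{-j}\le\eps_j\le4\cdot2^{-j}$. By \eqref{eq:spec}, $G_{\nu_j}$ has spectral density
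\[
\Sigma_j=\frac{s_j\mu}{\eps_j|1-s_j\hat h|^2}.
\]
We have $s_{j+1}-s_j\le2\eps_{j+1}\le2|1-s_{j+1}\hat h|$. Hence $\eps_j\le3\eps_{j+1}$ and $|1-s_j\hat h|\le3|1-s_{j+1}\hat h|$. Since $s_j\ge1/2$, it follows that
\begin{equation}\label{eq:dom}
\Sigma_j\ge\Sigma_{j+1}/54 .
\end{equation}
Let $\nu_0$ be the restriction of $\nu_1$ to clusters of size one. These form a Poisson process of rate $\Sigma_0=\frac\mu2e^{-\rho/2}\ge\mu/4$. As $\Sigma_1\le4\mu$, \eqref{eq:dom} also holds for $j=0$.

Define $Y^{(-1)}=X_\nu$, and $Y^{(j)}=G_{\nu_j}+X_{\nu-\nu_j}$ for $0\le j\le J+1$. Thus $Y^{(J+1)}=G_\nu$. We claim that, for an absolute $C$,
\begin{equation}\label{eq:stage}
Y^{(j)}\approx_{C4^j,\ \mu2^{-j}}Y^{(j+1)},\qquad-1\le j\le J .
\end{equation}
For $j=-1$ this is (T1). For $j\ge0$, \eqref{eq:dom} lets us write $G_{\nu_j}=G'+Z$ with independent continuous Gaussian summands, where $Z$ has spectral density $\Sigma_{j+1}/54$. This $Z$ is the noise of Proposition~\ref{prop:noise} for $h_0=s_{j+1}h$ and $\lambda=s_{j+1}\mu/(54\eps_{j+1})$. By Lemma~\ref{lem:cluster}, $\nu_{j+1}$ satisfies \eqref{eq:hyp} with this $\lambda$, $\beta=C_0/\eps_{j+1}$ and $A=54C_0$. So does the smaller measure $\nu_{j+1}-\nu_j$. Apply the proposition to it, and add $G'+X_{\nu-\nu_{j+1}}$ to both sides. This proves \eqref{eq:stage}.

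Glue these couplings together, and use the $j$th bound with $x+J-j+2$ in place of $x$. Note that $\ell(\mu T2^{-j})\le\ell(\eps\mu T)+J-j$. With probability at least $1-e^{-x}$,
\[
\Delta_T\le C\sum_{j=-1}^J4^j\big(\ell(\eps\mu T)+x+2(J-j)+2\big)\le C'4^J\big(\ell(\eps\mu T)+x\big).
\]
Since $4^J\le4/\eps^2$, the theorem follows.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $\delta>0$, let $M=\lfloor T/\delta\rfloor$ and $\gamma_j=\sqrt\mu\,(G((j-1)\delta)-G(j\delta))$. Because $N^\mu$ is nondecreasing, every coupling satisfies
\[
2\Delta_T\ge\max_{j\le M}\gamma_j-\bar\lambda\delta .
\]
Suppose that, for some $d,\kappa>0$ and all $i\ne j$,
\begin{equation}\label{eq:sep}
\E(\gamma_i-\gamma_j)^2\ge s^2:=d\bar\lambda\delta/2,\qquad\E\gamma_j^2\le\kappa s^2 .
\end{equation}
Sudakov's inequality gives $\E\max_j\gamma_j\ge c_1s\sqrt{\log M}$, with $c_1$ absolute. By Gaussian concentration, $\max_j\gamma_j\ge\frac12c_1s\sqrt{\log M}$ with probability at least $1-M^{-c_1^2/(8\kappa)}$. Put $n'=\bar\lambda T/d$ and $c_2=c_1^2/64$, and choose $\delta$ so that $\bar\lambda\delta=c_2d\log n'$. Once $n'$ exceeds an absolute constant, $M\ge\sqrt{n'}$. Hence
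\begin{equation}\label{eq:low}
\PP\big(2\Delta_T\ge c_2d\log n'\big)\ge1-(n')^{-c_1^2/(16\kappa)} .
\end{equation}

The spectral density in \eqref{eq:spec} lies between $\bar\lambda/4$ and $\bar\lambda/\eps^2$. So \eqref{eq:sep} always holds with $d=1$ and $\kappa=2/\eps^2$. This proves (a).

Now take $d=\eps^{-2}$, so that $n'=n$. Let $K(t)=\Var G(t)$, and suppose that $K(\delta)\ge\frac34\delta\eps^{-3}$. Then
\[
\E(\gamma_i-\gamma_j)^2=4\mu K(\delta)-\E(\gamma_i+\gamma_j)^2\ge3d\bar\lambda\delta-2d\bar\lambda\delta,
\]
so \eqref{eq:sep} holds with $\kappa=2$. By \eqref{eq:spec} and dominated convergence, $K(t)/t\to\eps^{-3}$ as $t\to\infty$. In (b) we have $\delta\to\infty$, so the condition on $K(\delta)$ eventually holds. In (c), take $h(t)=\rho be^{-bt}$. The corresponding variance functions satisfy $K_b(\delta)/\delta=K_1(b\delta)/(b\delta)$, so the condition holds for large $b$. Both parts now follow from \eqref{eq:low}.
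\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) follows by integrating the tail bound of Theorem~\ref{thm:main} and applying Theorem~\ref{thm:lower}(a).

For (b), let $\bar R(t)=R((t,\infty))1_{t\ge0}$. The identity $R=\delta_0+h*R$ gives $\bar R=h*\bar R+H/\eps$ on $[0,\infty)$. So $\bar R=R*H/\eps\in L^2$. Moreover,
\[
R^*1_{(0,t]}(z)=\eps^{-1}1_{(0,t]}(z)+\bar R(-z)-\bar R(t-z).
\]
By \eqref{eq:spec}, we may realize $G$ as
\[
G(t)=\eps^{-1/2}W(R^*1_{(0,t]})=\eps^{-3/2}B(t)+\eps^{-1/2}(U(0)-U(t)),
\]
where $B(t)=W(1_{(0,t]})$ and $U(t)=W(\bar R(t-\cdot))$. The Gaussian process $U$ is stationary, and this identity shows that it has a continuous version. So $\sup_{[0,T]}|U|=O(\sqrt{\log T})$ almost surely and in every $L^r$. The claims now follow from Theorem~\ref{thm:main}, the Borel--Cantelli lemma along $T=2^j$, and Theorem~\ref{thm:lower}(b).
\end{proof}

\section{Proofs of results in Sections~\ref{sec:queue} and \ref{sec:multi}}

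Here $Y\approx Y'$ means $Y\approx_{C,\mu}Y'$, with $C$ as in the theorem being proved. For the queue, \eqref{eq:approx} is required only for the given $T$. A tilde denotes centering.

We use the following consequence of Chernoff's bound and a union bound over intervals with integer endpoints.
\begin{itemize}
\item[(P)] Consider a unit rate Poisson process, and let $S,x\ge0$. With probability at least $1-e^{-x}$, every bounded interval $I$ with left endpoint in $[0,S]$ contains between $|I|/2-C(\ell(S)+x)$ and $2|I|+C(\ell(S)+x)$ points.
\end{itemize}

\subsection{A criterion}

The next lemma reduces both theorems to finding some independent Brownian component in the process. Nothing needs to be known about the remainder.

\begin{lemma}\label{lem:crit}
Let $\nu$ be a measure as in Appendix~\ref{app:noise}. Suppose that, for constants $\beta\ge1$ and $A,\kappa>0$:
\begin{itemize}
\item[(i)] $\int|v|(\psi)e^{m/\beta}\,d\nu\le A\mu\Vert\psi\Vert_1$ for all $\psi\ge0$;
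\item[(ii)] $\int v(f)^2\,d\nu\ge\kappa\mu\Vert f\Vert_2^2$ for all bounded $f$ of bounded support in the time range considered;
\item[(iii)] $X_{\nu/2}\approx Y+Z$ for some c\`adl\`ag process $Y$ and an independent $k$-dimensional Brownian motion $Z$ of variance rate $\kappa\mu$.
\end{itemize}
Then $X_\nu\approx G_\nu$.
\end{lemma}

\begin{proof}
By (i), Proposition~\ref{prop:noise} applies to $\nu/2$ with $h_0=0$ and with $\lambda$ any fixed multiple of $\mu$. Its noise is then a Brownian motion. Write $X_\nu$ as a sum of two independent halves. Then
\[
X_\nu\approx Y+Z+X_{\nu/2}\approx Y+Z+G_{\nu/2}\approx X_{\nu/2}+G_{\nu/2}\approx G_\nu .
\]
The first and third steps are (iii), and the second is the proposition. The last step is also the proposition, because by (ii) the process $G_{\nu/2}$ is the sum of a Brownian motion of variance rate $\kappa\mu/2$ and an independent Gaussian process.
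\end{proof}

\subsection{Proof of Theorem~\ref{thm:queue}}\label{app:queue}

\begin{proof}
Replace each Hawkes cluster by the signed measure $\sum_z(\delta_z-\delta_{z+\eta_z})$, where $z$ runs over its points in $(0,\infty)$ and $\eta_z$ is the service time of $z$. Let $\nu$ be the resulting intensity. Then $X_\nu=\tilde Q^\mu$, and $G_\nu$ has the law of $\sqrt\mu\,G_Q$. We check the conditions of Lemma~\ref{lem:crit} on $(0,T]$. Condition (i) follows from the bound on cluster sizes in Lemma~\ref{lem:cluster}.

For (ii), define $\mathcal Kf(z)=\E f(z+\eta_1)$ on $L^2(0,T]$, extending $f$ by zero. Then $\Vert\mathcal K^j\Vert\le F^{*j}(T)$. This is summable in $j$, since the renewal function is finite. So $I-\mathcal K$ is invertible. The childless immigrants alone give
\[
\int v(f)^2\,d\nu\ge\mu e^{-\rho}\Vert f-\mathcal Kf\Vert_2^2\ge\kappa\mu\Vert f\Vert_2^2 .
\]

For (iii), choose $b>0$ with $F(2b)>F(b)$, and let $F_b$ be $F$ conditioned on $(b,2b]$. Let $Q_\alpha$ be an initially empty infinite--server queue with Poisson arrivals of rate $\alpha\mu$ and service distribution $F_b$. For small $\alpha$, the childless immigrants make $\tilde Q_{2\alpha}$ an independent summand of $X_{\nu/2}$. Put $Z_{s,\alpha}(t)=\sqrt{\alpha\mu}\,B((t-s)^+)$. We claim that, for $s\ge b$ and $\alpha>0$,
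\begin{equation}\label{eq:back}
Z_{s,2\alpha}+\tilde Q_\alpha\approx Y+Z_{s-b,\alpha/2}
\end{equation}
for some process $Y$ independent of the last term. Choose an integer $M$ with $Mb\ge T$, so that $Z_{Mb,2\alpha}$ vanishes on $[0,T]$. Applying \eqref{eq:back} for $s=Mb,\dots,b$, with rates $\alpha,\alpha/4,\alpha/16,\dots$, then gives (iii).

To prove \eqref{eq:back}, let $D$ be a Poisson process of rate $\alpha\mu$ on $(s,\infty)$. Denote its points by $z_1<z_2<\cdots$, and give them independent marks $\eta_j\sim F_b$. Put
\[
A_D(t)=\#\{j:0<z_j-\eta_j\le t\}.
\]
The pairs with $z_j>\eta_j$ have the law of the departure and service times of those customers of $Q_\alpha$ who leave after time $s$. The other customers form an independent summand. The points with $z_j\le\eta_j$ form an independent Poisson process $D^0$ of intensity at most $\alpha\mu$. By (T1) and a deterministic time change, $Z_{s,\alpha}\approx-\tilde D^0+G'$ for an independent Gaussian process $G'$. Use half of $Z_{s,2\alpha}$ in this way. Up to independent summands, it remains to treat
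\[
Z_1-\tilde D+\tilde A_D,
\]
where $Z_1$ is a copy of $Z_{s,\alpha}$ independent of $D$ and its marks.

By (T1), couple $\tilde D$ with a copy $Z_2$ of $Z_{s,\alpha}$, independently of $Z_1$. The Brownian motions $(Z_2+Z_1)/2$ and $(Z_2-Z_1)/2$ are independent. Apply (T1) to each of them separately. This gives independent Poisson processes $P$ and $P'$ of rate $\alpha\mu/2$ on $(s,\infty)$. All of this is done independently of the sequence $(\eta_j)$. Let $D^*=P+P'$, $T'=T+2b$ and $y=\ell(\mu)+x$. Except on an event of probability $Ce^{-x}$,
\[
|D-D^*|\le Cy\qquad\text{and}\qquad|Z_1-\tilde D+2\tilde P'|\le Cy\qquad\text{on }[0,T'].
\]

Give the $j$th point $z_j^*$ of $D^*$ the mark $\eta_j$. We compare $A_D$ with $A_{D^*}$, discarding further events of probability $Ce^{-x}$ when we use (P). For $j\le D^*(T')$, at most $Cy+1$ points of $D$ lie between $z_j$ and $z_j^*$. So $|z_j-z_j^*|\le Cy/\mu$ by (P). Such an index contributes differently to $A_D(t)$ and $A_{D^*}(t)$ only if $z_j-\eta_j$ is within $Cy/\mu$ of $0$ or $t$. The points $z_j-\eta_j$ form a Poisson process on $(-b,\infty)$ of intensity at most $\alpha\mu$. By (P) again, there are at most $Cy$ such indices, uniformly in $t\le T$. The indices $j>D^*(T')$ contribute nothing to $A_{D^*}(T)$ and at most $Cy$ to $A_D(T)$. Hence $|A_D-A_{D^*}|\le Cy$ on $[0,T]$, and
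\[
Z_1-\tilde D+\tilde A_D\approx(-2\tilde P'+\tilde A_{P'})+\tilde A_P .
\]
Here $A_P$ is independent of $(P',A_{P'})$. It is a Poisson process whose intensity on $(s-b,\infty)$ equals $\alpha\mu/2$. Applying (T1) to its restriction to that half-line proves \eqref{eq:back}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}\label{app:multi}

\begin{proof}
Types with $a_i=0$ never occur, and we delete them. By \eqref{eq:twosided}, each coordinate satisfies \eqref{eq:sep} with $d$ and $\kappa$ depending only on $p$ and $\mathbb H$. So the lower bound follows from \eqref{eq:low}.

For the upper bound, rescale time so that $\mu=1$. This does not change $\mathbb H$. We check the conditions of Lemma~\ref{lem:crit}. Condition (ii) is \eqref{eq:twosided}.

By translation invariance, (i) follows once the size of a single cluster has an exponential moment. Let $b=(\mathbb I-\mathbb H^{\mathsf T})^{-1}\mathbf 1$ and $e_j=1+2\theta b_j$. For small $\theta>0$,
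\[
\theta+\sum_i\mathbb H_{ij}(e_i-1)=2\theta b_j-\theta\le\log e_j .
\]
Induction on generations, as in Lemma~\ref{lem:cluster}, gives $\E e^{\theta m}\le e_j$ for a cluster with a root of type $j$.

For (iii), write $X_{\nu/2}$ as a sum of $k$ independent centered Hawkes processes with baseline vector $p/(2k)$. It suffices to extract a Brownian motion in coordinate $i$ from the $i$th of them, which we call $N$. If $p_i>0$, apply (T1) to the childless immigrants of type $i$.

Suppose $p_i=0$. Since $a_i>0$ and $\mathbb H_{ii}<1$, there is $j\ne i$ with $\mathbb H_{ij}>0$. Remove all childless individuals of type $i$ whose parent has type $j$. As $j\ne i$, this creates no new childless individuals of type $i$. Given the remaining forest, the removed points form a Poisson process with intensity measure
\[
\Lambda(dt)=e^{-\sum_l\mathbb H_{li}}\,(h_{ij}*N^j)(t)\,dt .
\]
So their counting process is $P(\Lambda(t))$, where $\Lambda(t)=\Lambda(0,t]$ and $P$ is a unit rate Poisson process independent of the remaining forest.

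Define $\kappa>0$ by $\E\Lambda(s,t]=2\kappa(t-s)$. By \eqref{eq:twosided}, $\Var\Lambda(s,t]\le C(t-s)$. Since $\Lambda(s,t]$ is a Poisson integral of a nonnegative function of the clusters, for a small constant $\theta>0$ we have
\begin{equation}\label{eq:lowertail}
\E e^{-\theta\Lambda(s,t]}\le e^{(-2\kappa\theta+C\theta^2/2)(t-s)}\le e^{-\kappa\theta(t-s)} .
\end{equation}
Put $\Lambda^+(t)=\kappa t+\sup_{0\le s\le t}(\Lambda(s)-\kappa s)$. Then
\[
0\le\Lambda^+(t)-\Lambda(t)=\sup_{0\le s\le t}\big(\kappa(t-s)-\Lambda(s,t]\big).
\]
Let $y=\ell(T)+x$. By \eqref{eq:lowertail} and a union bound over intervals with integer endpoints, this difference is at most $Cy$ on $[0,T]$, except with probability $e^{-x}$. By Markov's inequality, $\Lambda(T)\le2\kappa Te^x$ except with probability $e^{-x}$. So (P), with $S=2\kappa Te^x$, shows that replacing $P(\Lambda(t))$ by $P(\Lambda^+(t))$ changes $N$ by at most $Cy$ on $[0,T]$, except with probability $3e^{-x}$.

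The function $\Lambda^+(t)-\kappa t$ is continuous and nondecreasing. Given the remaining forest, $P(\Lambda^+(t))$ therefore has the law of
\[
P_1(\kappa t)+P_2(\Lambda^+(t)-\kappa t),
\]
where $P_1$ and $P_2$ are independent unit rate Poisson processes. The first term is independent of everything else, and (T1) replaces its centered version by a Brownian motion. This proves (iii), and with it the theorem.
\end{proof}

\end{document}
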